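\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[all]{xy}

\title{Doran's Pull-back Theorem without Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}

\newcommand{\pone}{\mathbb{P}^1}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DM}{DM(n,\mu)}
\newcommand{\DMbar}{\overline{DM}(n,\mu)}
\newcommand{\Spi}{\mathcal{S}_{\pi}}
\newcommand{\Hpi}{\mathcal{H}_{\pi}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\maketitle

\begin{abstract}
Doran pulled back rank one local systems along families of rational
maps to obtain subvarieties $\Spi$ of Deligne-Mostow moduli spaces,
and gave a dimension criterion for $\Spi$ to be a subball quotient.
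We prove the criterion using the trace of a $1$-form and the local
finiteness of the components of an analytic set. Intersection
homology, Hermitian lattices and the functoriality of the Baily-Borel
compactification are not needed, and the restriction to Eisenstein and
Gaussian weights disappears. The printed statement requires two
corrections, a codimension for a dimension and a normalization, and we
show by example that both are forced. We also determine when the
criterion is met.
\end{abstract}

\section{Introduction}\label{sec:Intro}

When a moduli space is a quotient $\Gamma \bs \BB$ of a complex ball,
it is natural to ask which of its geometrically defined subvarieties
come from smaller balls. A subball $\BB' \subset \BB$ with stabilizer
$\Gamma'$ always gives a diagram
$$
\xymatrix{ \BB' \ar[r] \ar[d] & \BB \ar[d]^{q} \\
\Gamma' \bs \BB' \ar[r]^{f} & \Gamma \bs \BB }
$$
but for most $\BB'$ the image of $f$ is not even closed.

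Deligne and Mostow \cite{DM,Mos} found weights $\mu$ for which the
moduli space $\DM$ of $n$ weighted points on $\pone$ is a ball
quotient. Inside it, Doran \cite{Dor} considered the locus $\Spi$ of
configurations obtained by pulling back a fixed local system along a
varying map $\pi: \pone \rightarrow \pone$. On this locus the
hypergeometric functions take values in a subball. His main theorem
\cite[Theorem 6]{Dor} concerns Eisenstein and Gaussian weights: if
$\Spi$ is as large as the subball allows, then its closure is described
by the Baily-Borel compactification of the subball quotient.

Doran compares dimensions in the bottom row of the diagram. For this
one must know in advance that the image of $f$ is an algebraic variety,
and much of the work lies there. It involves Hermitian lattices over
the Eisenstein and Gaussian integers, the extension of their
automorphisms by means of discriminant forms, and the Baily-Borel
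theory of arithmetic subquotients. (See \cite[Appendix A]{YZ} for a
detailed treatment of results of the last kind.) The earlier work of
Heckman and Looijenga \cite{HL} on the principal example, the moduli
space of rational elliptic surfaces, also rests on an Eisenstein
lattice.

In this paper we compare dimensions in the top row. The closure of
$\Spi$ is algebraic by construction, so its preimage in $\BB$ is
analytic. The dimension hypothesis makes every translate of the subball
a component of that preimage. Components are locally finite, so $f$ is
proper, and the theorem follows from properness. No integral structure
is used.

Two points in the printed statement of \cite[Theorem 6]{Dor} must be
corrected. Its hypothesis has the dimension of $\Spi$ where the
codimension is meant, as the proof and the applications there make
clear. Its conclusion identifies the Baily-Borel compactification with
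the closure of $\Spi$, whereas it is the {\em normalization} of that
closure, as in \cite{HL}. The statement is false if either correction
is omitted. We prove the corrected statement, for all weights
satisfying Mostow's condition $\Sigma INT$.

Section \ref{sec:Background} states what we quote: the Deligne-Mostow
uniformization of the ambient space, and the standard description of
the cusps of a ball quotient.

Section \ref{sec:Subball} shows how to recognize a subball quotient.
The tools are classical. Studying a subvariety through the components
of its preimage is a common device in bi-algebraic geometry, as in
\cite{BU}. A related dimension count in period coordinates is used for
translation surfaces by McMullen, Mukamel and Wright
\cite[Theorem 5.1]{MMW}, and is applied to Hurwitz spaces by Apisa
\cite{Ap}.

Section \ref{sec:Pullback} treats $\Spi$. The construction and the
linear constraint on periods are Doran's. We derive the constraint from
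the trace of a form, as in Abel's theorem, in place of the
functoriality of intersection homology. The whole proof of the main
result, Theorem \ref{Thm:Main}, consists of this one lemma and Section
\ref{sec:Subball}. Afterwards we compute $\dim \Spi$, recover Doran's
five examples, and give the two counter-examples.

Throughout, dimensions are complex, weights are rational numbers
strictly between $0$ and $1$, and a weighted set has at least three
points.

\section{Deligne-Mostow Spaces and Their Cusps}\label{sec:Background}

\subsection{Background on twisted forms}

A reference for this subsection is \cite[Sections 2 and 3]{DM}. Give
$S = \{s_1, \ldots, s_n\} \subset \pone$ weights $\mu_i$ with integral
sum. Let $L$ be the rank one local system on $\pone \setminus S$ with
monodromy $\exp(2\pi\imath\mu_i)$ about $s_i$, equipped with a flat
Hermitian metric. The compactly supported cohomology
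$H(L) = H^1_c(\pone \setminus S, L)$ has dimension $n-2$ and carries
the non-degenerate Hermitian form
$$
\Psi(\alpha, \beta) = \imath \int \alpha \wedge \overline{\beta}.
$$

An $L$-valued $1$-form $\omega$ on $\pone \setminus S$ is {\em of the
first kind} if it is holomorphic and square integrable. If
$\infty \notin S$ and $e$ is a horizontal multi-section, these are the
forms
\begin{equation}\label{eq:firstkind}
P(z) \prod_i (z-s_i)^{-\mu_i} \, e \, dz, \qquad
P \text{ a polynomial}, \quad \deg P \leq \sum_i \mu_i - 2 .
\end{equation}
Such a form has a class $[\omega] \in H(L)$, determined by
$\Psi([\omega], \beta) = \imath \int \omega \wedge \overline{\beta}$
for closed, compactly supported $\beta$. These classes make up a
positive definite subspace $H^{1,0}(L)$ of dimension $\sum \mu_i - 1$.
Its orthogonal complement $H^{0,1}(L)$ is negative definite.

Let $S(u)$, $0 \leq u \leq 1$, be a path of configurations. The space
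$$
E = \{ (u,z) \in [0,1] \times \pone : z \notin S(u) \}
$$
is topologically a product over $[0,1]$. If $\mathcal{L}$ is a local
system on $E$ with slices $L_u$, the restrictions
$H^1_c(E, \mathcal{L}) \rightarrow H(L_u)$ are therefore isomorphisms.
The resulting identification of the spaces $H(L_u)$ is {\em parallel
transport}.

\begin{Rmk}
Poincar\'e duality identifies $H(L)$, $H^{1,0}(L)$ and $H^{0,1}(L)$
with the groups written $IH_1$, $IH_{1,0}$ and $IH_{0,1}$ in
\cite{Dor}, and pull-back of forms with pull-back of cycles.
\end{Rmk}

\subsection{Uniformization and compactification}\label{subsec:Unif}

\noindent {\bf Condition $\Sigma INT$:} The weights add up to $2$, and
there is a set $S_1$ of indices, all of equal weight, with the
following property. Whenever $i \neq j$ and $\mu_i + \mu_j < 1$, the
number $(1 - \mu_i - \mu_j)^{-1}$ lies in $\frac{1}{2}\mathbb{Z}$ if
$i, j \in S_1$, and in $\mathbb{Z}$ otherwise.

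\vspace{.1in}

Assume this condition, and let $\Sigma$ be the symmetric group of
$S_1$. Let $\DMbar$ be the quotient by $\Sigma$ of the GIT moduli space
of $n$ points on $\pone$ with weights $\mu$. It is projective, and its
stable locus $\DM$ is the complement of a finite set.

Fix a base configuration, with local system $L$. The form $\Psi$ has
signature $(1,n-3)$, so the positive lines form a ball
$\BB \subset \mathbb{P}(H(L))$ of dimension $n-3$. The multi-valued
map $HG_{\mu}$ assigns to a configuration its line $H^{1,0}$,
transported to the base configuration along a path. Let
$\Gamma \subset PU(1,n-3)$ be the projective monodromy group of the
loops of configurations modulo $\Sigma$.

\begin{Thm}[\cite{DM,Mos}]\label{Thm:DM}
Under $\Sigma INT$, the group $\Gamma$ is a lattice, and $HG_{\mu}$
induces an isomorphism of analytic spaces $\DM \cong \Gamma \bs \BB$.
\end{Thm}

After a further finite quotient the same holds with $\Sigma$ the group
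of all permutations preserving $\mu$. Either choice may be used below.

We also recall two facts about an arbitrary lattice $\Gamma$ acting on
a complex ball $\BB$. First, there is a $\Gamma$-invariant, locally
finite family of disjoint closed horoballs such that the complement of
their interiors is compact modulo $\Gamma$ \cite{GaR}. Second, the {\em
Baily-Borel compactification} $\overline{\Gamma \bs \BB}^{BB}$ is a
normal projective variety in which $\Gamma \bs \BB$ is a dense open set
with finite complement. This is due to Baily and Borel \cite{BB} for
arithmetic lattices; we keep the name in the general case
\cite{SY,Mok}.

\section{Recognizing Subball Quotients}\label{sec:Subball}

A {\em subball} is a non-empty intersection
$\BB' = \BB \cap \mathbb{P}(U)$ with a linear subspace. For the basic
properties of analytic sets and normal spaces see \cite{GrR}.

\vspace{.1in}

\noindent {\bf Assumptions for this section:}
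\begin{enumerate}
\item $\Gamma$ is a lattice acting on $\BB$, with quotient map
$q: \BB \rightarrow X = \Gamma \bs \BB$, and $X$ is the complement of a
finite set in a projective variety $\overline{X}$.

\item $\BB'$ is a subball of dimension $k$, with stabilizer
$\Gamma' \subset \Gamma$.

\item $Y \subset X$ is a constructible set of dimension $k$ contained
in $q(\BB')$.
\end{enumerate}

Let $Z$ and $\overline{Z}$ be the closures of $Y$ in $X$ and in
$\overline{X}$. Since $Y$ is constructible, its Zariski and Euclidean
closures agree. The statements below are trivial for $k = 0$, so in the
proofs we take $k \geq 1$.

\begin{Prop}\label{Prop:Proper}
The natural map $f: \Gamma' \bs \BB' \rightarrow X$ is proper, has
image $Z$, and is the normalization of $Z$.
\end{Prop}

\begin{proof}
Locally $q$ is a quotient by a finite group, so
$\widetilde{Z} = q^{-1}(Z)$ is a $\Gamma$-invariant closed analytic
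subset of $\BB$ of dimension $k$. It contains $\BB'$. Otherwise
$\widetilde{Z} \cap \BB'$ would be a countable union of manifolds of
dimension less than $k$, and by Sard's theorem its image in $Z$ could
not contain $Y$. Thus $Y \subset q(\BB') \subset Z$.

Every translate $\gamma \BB'$ is now an irreducible analytic subset of
$\widetilde{Z}$ of top dimension, hence an irreducible component. The
components of an analytic set form a locally finite family. So a
compact set $K \subset \BB$ meets only finitely many translates, say
$\gamma_1 \BB', \ldots, \gamma_m \BB'$. If $x \in \BB'$ and
$\gamma x \in K$, then $\gamma \BB' = \gamma_i \BB'$ for some $i$, and
$\gamma_i^{-1}\gamma \in \Gamma'$ moves $x$ into $\gamma_i^{-1}K$.
Therefore $f^{-1}(q(K))$ is the image of the compact set
$$
\bigcup_{i=1}^m \ (\BB' \cap \gamma_i^{-1} K) .
$$
This shows that $f$ is proper. Its image is then closed, and so equals
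$Z$.

Now take $K = \{x\}$ with $x \in \BB'$. The fiber of $f$ over $q(x)$
has at most as many points as there are translates of $\BB'$ through
$x$. That number is finite, and it equals $1$ off a locally finite
union of proper subballs of $\BB'$. So $f$ is finite and generically
one-to-one onto $Z$. Its source is normal, being the quotient of a
manifold by a properly discontinuous group \cite{Car}. Hence $f$ is the
normalization.
\end{proof}

The next statement is a case of the principle, known from work of Dani
and Margulis, that closed orbits of semisimple groups have finite
volume. Here it can be seen directly.

\begin{Cor}\label{Cor:Volume}
The quotient $\Gamma' \bs \BB'$ has finite volume.
\end{Cor}

\begin{proof}
A horoball is given by $|\Psi(x,c)|^2 \leq \Psi(x,x)$ for a null vector
$c \neq 0$. For $x \in U$ we may replace $c$ by its orthogonal
projection to $U$, which is either $c$ or a positive vector. So a
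horoball meets $\BB'$ either in a horoball of $\BB'$ or in a compact
set.

Take the horoballs of Section \ref{subsec:Unif}, and let $C$ be the
complement of their interiors. As $f$ is proper,
$C \cap \BB' = \Gamma' K$ for a compact $K \subset \BB'$. Suppose
$x \in \BB'$ lies in a horoball $O$ of the family. Choose
$y \in \partial O \cap \BB'$; if $O \cap \BB'$ is a horoball, choose it
on the geodesic through $x$ and the center. Then $y \in C$, so after
applying an element of $\Gamma'$ we have $y \in K$. Now $O$ is one of
the finitely many horoballs meeting $K$. Either $x$ lies in the compact
set $O \cap \BB'$, or it lies in the cone of geodesic rays from
$K \cap \partial O$ to the center. This cone has finite volume in
$\BB'$, since its horospherical sections shrink exponentially. So $K$
and finitely many other sets of finite volume meet every
$\Gamma'$-orbit.
\end{proof}

It remains to add the cusps, for which we use the familiar uniqueness
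of a normal compactification by finitely many points.

\begin{Cor}\label{Cor:BB}
The map $f$ extends to a morphism
$\overline{\Gamma' \bs \BB'}^{BB} \rightarrow \overline{Z}$, which is
the normalization of $\overline{Z}$.
\end{Cor}

\begin{proof}
Put $M = \Gamma' \bs \BB'$. Let $M_1$ be its Baily-Borel
compactification and $M_2$ the normalization of $\overline{Z}$. Both
are normal projective varieties containing $M$ as a dense open set with
finite complement. For $M_2$ this follows from Proposition
\ref{Prop:Proper}, because $\overline{Z} \setminus Z$ is finite.

Choose disjoint open neighborhoods $V_y$ of the points
$y \in M_2 \setminus M$. The complement of their union is a compact
subset of $M$. A small connected neighborhood $V$ of a point
$x \in M_1 \setminus M$ avoids this compact set. By normality
$V \setminus \{x\}$ is connected, so it lies in a single $V_y$.
Shrinking the $V_y$ does not change $y$. Hence the identity of $M$
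extends continuously to $M_1 \rightarrow M_2$, and the extension is
holomorphic by Riemann's extension theorem. Exchanging $M_1$ and $M_2$
gives an inverse. The isomorphism is algebraic by Chow's theorem.
\end{proof}

\section{Pull-back Loci}\label{sec:Pullback}

\subsection{Hurwitz families and the trace}

Let $l_T$ be the local system on $\pone \setminus T$ defined by weights
$\nu_t$, $t \in T$, with integral sum. Let
$\pi: \pone \rightarrow \pone$ have degree $d$. Write
$\pi^{-1}(T) = \{p_1, \ldots, p_N\}$, let $r_i$ be the ramification
index at $p_i$, and put
$$
w_i = r_i \, \nu_{\pi(p_i)} .
$$
The monodromy of $\pi^* l_T$ about $p_i$ is $\exp(2\pi\imath w_i)$.
Number the points so that $w_1, \ldots, w_n$ are the non-integral
$w_i$, and let $\mu_1, \ldots, \mu_n$ be their fractional parts. Then
$\pi^* l_T$ extends to the local system $L$ with weights $\mu$ on the
complement of $S = \{p_1, \ldots, p_n\}$. Pull-back of compactly
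supported forms gives $\pi^*: H(l_T) \rightarrow H(L)$.

From now on $\mu$ satisfies $\Sigma INT$. We take $S$ as the base
configuration, and write $q: \BB \rightarrow \DM$ for the quotient map
given by Theorem \ref{Thm:DM}.

\begin{Def}
Consider the quasi-projective variety of tuples
$(\rho, x_1, \ldots, x_N)$ in which $\rho: \pone \rightarrow \pone$ has
degree $d$, the $x_i$ are distinct, and $\rho$ takes the value
$\pi(p_i)$ at $x_i$ with multiplicity $r_i$. Let $\Hpi$ be the
connected component of $(\pi, p_1, \ldots, p_N)$. Let
$\Spi \subset \DM$ be the set of classes of the configurations
$(x_1, \ldots, x_n)$ arising from $\Hpi$.
\end{Def}

\begin{Def}
Put $W = \pi^* H^{0,1}(l_T)$ and
$\BB_W = \BB \cap \mathbb{P}(W^{\perp})$. Let $\Gamma_W$ be the
stabilizer of $\BB_W$ in $\Gamma$.
\end{Def}

\begin{Lemma}\label{Lem:Trace}
$\Spi \subset q(\BB_W)$. In particular $\BB_W$ is non-empty, and is a
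subball of codimension $\dim W$.
\end{Lemma}

\begin{proof}
Fix a closed, compactly supported form $\alpha$ representing a class in
$H^{0,1}(l_T)$. Let $\rho$ belong to $\Hpi$, and let $\omega \neq 0$ be
a form of the first kind for its configuration. Summing $\omega$ over
the local branches of $\rho^{-1}$ gives an $l_T$-valued holomorphic
form $\rho_* \omega$, defined away from $T$ and the critical values. It
is square integrable, since
$\| \rho_* \omega \|^2 \leq d \, \| \omega \|^2$ by Cauchy-Schwarz. Its
singularities outside $T$ are therefore removable, and it is of the
first kind. Hence
\begin{equation}\label{eq:trace}
\Psi([\omega], \rho^* \alpha)
= \imath \int \omega \wedge \rho^* \overline{\alpha}
= \imath \int \rho_* \omega \wedge \overline{\alpha}
= \Psi([\rho_* \omega], \alpha) = 0 .
\end{equation}

Join $\pi$ to $\rho$ by a path $\pi_u$ in $\Hpi$, and put
$F(u,z) = \pi_u(z)$. Let $E$ be the space attached in Section
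\ref{sec:Background} to the resulting path of configurations. The local
system $F^* l_T$ has trivial monodromy about the strands
$x_{n+1}(u), \ldots, x_N(u)$, so it extends to a local system
$\mathcal{L}$ on $E$. Since $F: [0,1] \times \pone \rightarrow \pone$
is proper, the class of $\alpha$ pulls back to a compactly supported
class on $F^{-1}(\pone \setminus T)$, and so to one in
$H^1_c(E, \mathcal{L})$. Its restrictions to the two ends are
$\pi^* \alpha$ and $\rho^* \alpha$, which therefore correspond under
parallel transport. Transport preserves $\Psi$, so by \eqref{eq:trace}
it carries $[\omega]$ to a positive vector orthogonal to every
$\pi^* \alpha$. That is, a value of $HG_{\mu}$ at the configuration of
$\rho$ lies in $\BB_W$.
\end{proof}

\subsection{The pull-back theorem}

Let $\overline{\Spi}$ be the closure of $\Spi$ in $\DMbar$.

\begin{Thm}\label{Thm:Main}
Suppose that $\mu$ satisfies $\Sigma INT$ and that
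$$
\codim \Spi = \dim \pi^* H^{0,1}(l_T) .
$$
Then the closure of $\Spi$ in $\DM$ is the image of the subball
$\BB_W$, and $\Gamma_W \bs \BB_W$ has finite volume. The natural map
$\Gamma_W \bs \BB_W \rightarrow \DM$ extends to a morphism
$$
\overline{\Gamma_W \bs \BB_W}^{BB} \longrightarrow \overline{\Spi}
$$
which is the normalization of $\overline{\Spi}$. In particular it is
finite and birational, and it is an isomorphism exactly when
$\overline{\Spi}$ is normal.
\end{Thm}

\begin{proof}
The set $\Spi$ is constructible by Chevalley's theorem. By Lemma
\ref{Lem:Trace} and the hypothesis, it lies in $q(\BB_W)$ and has the
dimension of $\BB_W$. Apply Proposition \ref{Prop:Proper} and
Corollaries \ref{Cor:Volume} and \ref{Cor:BB} with
$\overline{X} = \DMbar$, $\BB' = \BB_W$ and $Y = \Spi$.
\end{proof}

\begin{Rmk}
We used only that $\Hpi$ is a connected algebraic family. The proof
therefore applies equally if the ramification is also prescribed over
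some points where $l_T$ has trivial monodromy.
\end{Rmk}

\subsection{When the dimensions agree}

Doran checks the hypothesis in cases where $S$ is a single fiber of
$\pi$. The usual description of deformations of a cover by vector
fields computes $\dim \Spi$ in general. Put
$$
\delta = \sum_{i=1}^N \big( \lceil w_i \rceil - 1 \big) \geq 0 .
$$

\begin{Prop}\label{Prop:Dim}
If $\sum \nu_t > 1$, then $\Spi$ is a point. If $\sum \nu_t = 1$, then
$$
\dim W = |T| - 2, \qquad \codim \Spi = 1 + (|T|-3)d + \delta .
$$
\end{Prop}

\begin{proof}
For $\rho$ in $\Hpi$, let $R$ be the part of its ramification divisor
outside $\rho^{-1}(T)$. By Riemann-Hurwitz, $R$ has degree
$$
m = 2d - 2 - (|T|d - N).
$$
Locally $\Hpi$ is cut out by $|T|d$ equations in a manifold of
dimension $2d+1+N$, so it has dimension at least $m+3$ everywhere.

A tangent vector $(\dot{\rho}, \dot{x}_1, \ldots, \dot{x}_N)$ defines a
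meromorphic vector field $v = \dot{\rho} / \partial_z \rho$ on $\pone$.
In local coordinates, $\rho - \pi(p_i) = (z - x_i)^{r_i} g$ with
$g(x_i) \neq 0$. Differentiating shows that $v$ is regular at $x_i$,
with value $-\dot{x}_i$. So $v$ is a section of
$T_{\pone}(R) \cong \mathcal{O}(m+2)$, and it determines the tangent
vector. Thus $\Hpi$ is smooth of dimension $m+3$. If moreover
$m + 2 < n$, then a non-zero $v$ cannot vanish at all of
$x_1, \ldots, x_n$. In that case $\Hpi \rightarrow (\pone)^n$ is a
$PGL_2(\mathbb{C})$-equivariant immersion, and $\dim \Spi = m$.

Suppose $\sum \nu_t > 1$. Then $l_T$ has a non-zero form of the first
kind. Its pull-back is of the first kind and vanishes along $R$. But
$\sum \mu_i = 2$, so by \eqref{eq:firstkind} the pull-back has no
zeros. Hence $m = 0$, and the connected set $\Spi$ is a point.

Suppose $\sum \nu_t = 1$. Then $H^{0,1}(l_T) = H(l_T)$. The map $\pi^*$
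multiplies $\Psi$ by $d$, so it is injective and $\dim W = |T| - 2$.
Also $\sum w_i = d$, whence
$$
N + \delta = \sum_{i=1}^N \lceil w_i \rceil
= d + \sum_{i=1}^n (1 - \mu_i) = d + n - 2 .
$$
This gives $m = n - 4 - (|T|-3)d - \delta$. So $m + 2 < n$, and
$\codim \Spi = n - 3 - m$ is as stated.
\end{proof}

\begin{Cor}\label{Cor:Criterion}
Let $\sum \nu_t = 1$. The dimension hypothesis of Theorem
\ref{Thm:Main} holds if and only if $|T| = 3$ and $w_i \leq 1$ for all
$i$. In that case $\overline{\Spi}$ is a hypersurface.
\end{Cor}

\begin{proof}
We have $\codim \Spi - \dim W = (|T|-3)(d-1) + \delta$, and $d > 1$
because $\sum \mu_i \neq \sum \nu_t$.
\end{proof}

\subsection{Examples: sums of two powers of binary forms}

Here all $\mu_i$ are equal and $\Sigma$ is the full symmetric group, so
$\DMbar$ is the GIT moduli space of binary forms of degree $n$. We
first recover the examples of \cite[Section 4.4]{Dor}.

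\begin{Cor}\label{Cor:Five}
Let $(a,b,d)$ be one of
$$
(3,2,12), \ (4,2,8), \ (6,2,6), \ (3,3,6), \ (4,4,4).
$$
In the moduli space of binary forms of degree $d$, consider the forms
$A^a + B^b$ with $\deg A = d/a$ and $\deg B = d/b$. Their closure is a
hypersurface, and its normalization is the Baily-Borel compactification
of a quotient of the $(d-4)$-ball.
\end{Cor}

\begin{proof}
Take $T = \{0,1,\infty\}$ and
$\nu = (\frac{1}{a}, \frac{1}{b}, \frac{2}{d})$, which has sum $1$. The
maps of degree $d$ with all ramification indices $a$ over $0$, $b$ over
$1$, and $1$ over $\infty$ are the maps $A^a/(A^a + B^b)$ with
$AB(A^a+B^b)$ square-free. These pairs $(A,B)$ form a non-empty Zariski
open subset of a vector space, so they are dense and connected. We have
$w_i = 1$ over $0$ and $1$, and $w_i = \frac{2}{d}$ over $\infty$.
Condition $\Sigma INT$ is vacuous for $d = 4$. It holds for
$d = 6, 8, 12$, where $(1 - \frac{4}{d})^{-1} = 3, 2, \frac{3}{2}$.
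Apply Corollary \ref{Cor:Criterion} and Theorem \ref{Thm:Main}.
\end{proof}

\begin{Rmk}
For $(3,2,12)$ these forms are the discriminants of rational elliptic
surfaces, and the normalization is the compactified moduli space
$\mathcal{M}^*$ of Heckman and Looijenga \cite{HL}.
\end{Rmk}

Finally we justify the two corrections to \cite[Theorem 6]{Dor}. Both
examples are Eisenstein, with
$\nu = (\frac{1}{3}, \frac{1}{3}, \frac{1}{3})$ and $n = d = 6$.

\vspace{.1in}

\noindent {\bf Counter-Example (dimension for codimension):} Let
$\pi = z^6/(z^6 + B^3)$, with $B$ a general quadratic. Then
$\delta = 1$, so Proposition \ref{Prop:Dim} gives
$\dim \Spi = 1 = \dim W$. The printed hypothesis holds, yet $\Spi$ is a
curve and $\BB_W$ has dimension $2$.

\vspace{.1in}

\noindent {\bf Counter-Example (omitting the normalization):} Take the
triple $(3,3,6)$. The roots of $A^3 + B^3$ form three fibers of the
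double cover $A/B$, and any three fibers of a double cover
$\pone \rightarrow \pone$ arise in this way. So among sets of six
distinct points, $\overline{\Spi}$ consists of those on which some
M\"obius involution acts freely. Let $\mathcal{M}_6$ be the smooth
threefold of six distinct ordered points modulo $PGL_2(\mathbb{C})$.
The preimage of $\overline{\Spi}$ in $\mathcal{M}_6$ is the union of
the fixed loci $Z_{\tau}$, where $\tau$ runs over the products of three
disjoint transpositions. Each $Z_{\tau}$ is a smooth surface, made of
the configurations $(\pm 1, \pm s, \pm s')$ in a suitable order.

Consider $x = \{0, \infty, \pm 2, \pm \frac{1}{2}\}$. Its M\"obius
symmetries preserve the real circle, so they form a subgroup $G$ of the
dihedral group of order $12$. This subgroup contains the four maps
$\pm z, \pm 1/z$. It does not contain the rotation by one step, because
the map sending $-\frac{1}{2}, 0, 2$ to $0, \frac{1}{2}, \infty$ sends
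$\frac{1}{2}$ to $\frac{4}{3}$. Hence $G = \{ \pm z, \pm 1/z \}$, and
near $x$ the moduli space is $\mathcal{M}_6 / G$.

The involutions $1/z$ and $-1/z$ act freely on $x$, and give two
surfaces $Z_{\tau_1}$ and $Z_{\tau_2}$ through it. Their intersection
lies in the curve fixed by $\tau_1 \tau_2$, so they are distinct near
$x$. Each is preserved by $G$, since $G$ is abelian. Their images are
therefore two distinct branches of $\overline{\Spi}$ at $x$. Thus
$\Gamma_W \bs \BB_W \rightarrow \DM$ is not injective, and
$\overline{\Spi}$, not being normal, is not isomorphic to any
Baily-Borel compactification.

\begin{Rmk}
This surface is the classical locus of genus two curves with an
elliptic involution. Its singularity at such points goes back to Geyer;
see \cite{SV}.
\end{Rmk}

\end{document}
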